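\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Aut}{Aut_{gr}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Shephard-Todd-Chevalley Theorem]
{A Short Proof of the Shephard-Todd-Chevalley Theorem
for Skew Polynomial Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kirkman, Kuzmanovich and Zhang showed that the fixed subring of a
skew polynomial ring under a finite group of graded automorphisms
has finite global dimension exactly when the group is generated by
quasi-reflections, and that it is then a skew polynomial ring. We
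give a short proof that treats one quasi-reflection at a time. It
needs no description of the groups and does not assume the classical
theorem. Its main lemma also proves their conjecture that the same
criterion holds for every quantum polynomial ring.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

By the theorem of Shephard, Todd and Chevalley \cite{ShT,Ch}, the
finite linear groups in characteristic zero whose invariants form a
polynomial ring are those generated by pseudo-reflections. Kirkman,
Kuzmanovich and Zhang \cite{KKZ2} extended this to the skew
polynomial ring $k_{p_{ij}}[x_1,\dots,x_n]$, which has generators
$x_i$ of degree one and relations $x_jx_i=p_{ij}x_ix_j$ for $i<j$,
where $p_{ij}\in k^\times$. In their theorem the pseudo-reflections
are replaced by quasi-reflections, which are defined by a condition
on the trace series [Definition \ref{def1.1}]. The purpose of this
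paper is to give a simpler proof of that theorem.

\begin{theorem}[Theorem \ref{thm4.3}]
\label{thm0.1}
Let $k$ be a field of characteristic zero, and let $G$ be a finite
group of graded automorphisms of $A=k_{p_{ij}}[x_1,\dots,x_n]$. The
following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is generated by quasi-reflections.
\item[(b)] $A^G$ is a skew polynomial ring on $n$ homogeneous
generators.
\item[(c)] $A^G$ has finite global dimension.
\end{enumerate}
\end{theorem}

The proof in \cite{KKZ2} starts from the classification in
\cite{KKZ1} of the quasi-reflections of all quantum polynomial
rings. It splits $G$ into a product of classical reflection groups
and ``mystic'' groups $M(n,\alpha,\beta)$, and computes the
invariants of the latter. Bazlov and Berenstein \cite{BB} gave a
second proof, by matching the mystic groups with the complex
reflection groups $G(m,p,n)$; see also \cite{BBJM} and
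\cite[Section 1]{Ki}. Both proofs use the explicit form of the
groups, and both use the classical theorem.

We use neither. Instead we observe that two properties pass from the
fixed subrings $A^g$ of a set of generators of $G$ to their
intersection $A^G$. The first is that $A$ is a free module over the
subring [Lemma \ref{lem2.1}]. The second is that the subring is
homogeneous for the grading that records how an element commutes
with the variables. Any subring with both properties is a skew
polynomial ring [Lemma \ref{lem4.1}]. It is therefore enough to look
at a single quasi-reflection, and its form can be read off from a
formula for the trace [Lemma \ref{lem3.2}]. The only results quoted
in the proof are the textbook facts listed in Section \ref{sec1}.

Lemma \ref{lem2.1} holds for all connected graded algebras. Combined
with the known case of cyclic groups, it proves
\cite[Conjecture 0.2]{KKZ2}. The conjecture was verified there for
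abelian groups, and we know of no earlier proof in general.

\begin{theorem}[Theorem \ref{thm5.1}]
\label{thm0.2}
Let $G$ be a finite group of graded automorphisms of a quantum
polynomial ring $B$ over an algebraically closed field of
characteristic zero. The global dimension of $B^G$ is finite exactly
when $G$ is generated by quasi-reflections.
\end{theorem}

Several ideas are borrowed. The lowest-degree argument in Lemma
\ref{lem2.1} goes back to Chevalley \cite{Ch}; for its formulation
with $\Tor_1$ in the commutative case see \cite{Sm} and
\cite[Section 7.2]{Be}. Those proofs divide $g-1$ by a linear form,
which is impossible for a mystic reflection. The new step is to use
flat base change from $A^g$ to $A$ instead. The twist in Lemma
\ref{lem4.1} is Scheunert's \cite{Sc}. Twists also occur in
\cite{KKZ2,BBJM}, but here the group need not act on the twisted
algebra. The implication (c)$\Rightarrow$(a) compares Laurent
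coefficients, as in \cite{ShT}, \cite[Theorem 2.4]{KKZ1} and
\cite[Proposition 1.5]{KKZ2}. Our version avoids the cohomological
results behind the last two references.

Section \ref{sec1} fixes notation, Section \ref{sec2} contains the
freeness lemma, and Section \ref{sec3} studies a single automorphism.
Theorems \ref{thm0.1} and \ref{thm0.2} are proved in Sections
\ref{sec4} and \ref{sec5}.

\section{Definitions}
\label{sec1}

The base field $k$ has characteristic zero. A graded algebra
$B=\bigoplus_{i\geq0}B_i$ is {\it connected} if $B_0=k$, and we always
assume $\dim B_i<\infty$. We write $B_+=\bigoplus_{i>0}B_i$, and
$\Aut(B)$ for the group of graded algebra automorphisms. The Hilbert
series of a graded space $M$ and the trace of $g\in\Aut(B)$ are
$$H_M(t)=\sum_i(\dim M_i)\,t^i,\qquad
\Tr_B(g,t)=\sum_i\tr(g|_{B_i})\,t^i.$$
For a finite group $G\subset\Aut(B)$, taking the trace of the
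averaging projection onto $B^G$ gives {\it Molien's formula}
$$|G|\,H_{B^G}(t)=\sum_{g\in G}\Tr_B(g,t).$$

The letter $A$ always denotes $k_{p_{ij}}[x_1,\dots,x_n]$ with
$\deg x_i=1$, so $H_A(t)=(1-t)^{-n}$. Other skew polynomial rings may
have generators of any positive degrees. Being an iterated Ore
extension, a skew polynomial ring is a noetherian domain of finite
global dimension, and its ordered monomials form a basis.

\begin{definition}\cite[Definition 2.2]{KKZ1}
\label{def1.1}
Suppose that $H_B(t)$ is rational with a pole of order $n$ at $t=1$.
An element $g\in\Aut(B)$ is a {\it quasi-reflection} if
$1/\Tr_B(g,t)$ is a polynomial that vanishes to order exactly $n-1$
at $t=1$.
\end{definition}

We use three standard facts about a connected graded algebra $R$.

\begin{enumerate}
\item[(F1)] (Graded Nakayama lemma.) Let $M$ be a graded right
$R$-module that is bounded below. Homogeneous elements that span
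$M/MR_+$ generate $M$. The module $M$ is free if and only if
$\Tor_1^R(M,k)=0$, and then any homogeneous lift of a basis of
$M/MR_+$ is a basis of $M$. On either side, such modules have minimal
free resolutions, whose length is the projective dimension. The
global dimension of $R$ is the projective dimension of $k$.
\item[(F2)] If $R$ is noetherian and $G\subset\Aut(R)$ is finite,
then $R^G$ is noetherian and $R$ is a finitely generated $R^G$-module
on each side \cite[Corollaries 1.12 and 5.9]{Mo}.
\item[(F3)] (Serre.) If $R$ is commutative, finitely generated and of
finite global dimension, then $R$ is the polynomial ring on any
homogeneous lift of a basis of $R_+/R_+^2$
\cite[Theorem 2.2.7 and Exercise 2.2.25]{BH}.
\end{enumerate}

\section{Freeness over fixed subrings}
\label{sec2}

\begin{lemma}
\label{lem2.1}
Let $B$ be a connected graded algebra and $G$ a finite subgroup of
$\Aut(B)$. Suppose that $G$ is generated by elements $g$ such that
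$B$ is a free right $B^g$-module. Then $B$ is a free right
$B^G$-module.
\end{lemma}

\begin{proof}
Put $R=B^G$, let $F$ be the minimal free resolution of the left
$R$-module $k$, and let
$$T=\Tor_1^R(B,k)=\mathrm{H}_1(B\otimes_RF).$$
This is a graded left $B$-module, bounded below, and $G$ acts on it
through the factor $B$. Taking $G$-invariants is exact and
$(B\otimes_RF)^G=F$, so $T^G=\mathrm{H}_1(F)=0$.

Let $g$ be one of the given generators. Since $B$ is flat over $B^g$,
$$T=B\otimes_{B^g}\mathrm{H}_1(B^g\otimes_RF),$$
with $g$ acting as $g\otimes1$. Thus $T$ is generated as a $B$-module
by homogeneous elements $1\otimes u$, which are fixed by $g$. If
$T\neq0$, its lowest nonzero component is spanned by such elements,
because $B_0=k$. That component is then fixed by every generator of
$G$, contrary to $T^G=0$. Hence $T=0$, and $B$ is free by (F1).
\end{proof}

The next lemma is well known.

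\begin{lemma}
\label{lem2.2}
Let $B$ be a connected graded algebra of finite global dimension. If
$B$ is free as a right module over a graded subalgebra $R$, then $R$
has finite global dimension.
\end{lemma}

\begin{proof}
If $F$ is the minimal free resolution of the left $R$-module $k$,
then $B\otimes_RF$ is a minimal free resolution of the $B$-module
$B/BR_+$. So $F$ has finite length.
\end{proof}

\section{Blocks, traces and quasi-reflections}
\label{sec3}

Let $\chi:\mathbb{Z}^n\times\mathbb{Z}^n\to k^\times$ be the
bicharacter defined by $x_ix_j=\chi(e_i,e_j)x_jx_i$. It satisfies
$\chi(\alpha,\alpha)=1$ and
$\chi(\beta,\alpha)=\chi(\alpha,\beta)^{-1}$, and it descends to
$$\Gamma=\mathbb{Z}^n/\{\alpha\mid\chi(\alpha,\beta)=1
\text{ for all }\beta\}.$$
Grade $A$ by $\Gamma$, giving $x_i$ the class of $e_i$. We call the
$\Gamma$-degree the {\it color}. If $a$ and $b$ have colors $\alpha$
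and $\beta$, then
\begin{equation}
\label{eq3.0.1}
ab=\chi(\alpha,\beta)\,ba.
\tag{3.0.1}
\end{equation}
Two monomials have the same color exactly when, for every $j$, they
commute with $x_j$ up to the same scalar.

The nonzero color components of $A_1$ are called {\it blocks}; they
are the blocks of \cite{KKZ2}. For blocks $U,U'$ we write
$\chi(U,U')$ for the value of $\chi$ on their colors. A block $U$
generates a commutative polynomial ring $\bigoplus_dU^d$. By
\eqref{eq3.0.1}, any union of bases of the blocks may serve as the
variables $x_1,\dots,x_n$.

The first lemma is known (compare \cite{Ji}). We include the
argument, which is that of \cite[Lemma 2.5(a)]{KKZ2}.

\begin{lemma}
\label{lem3.1}
Every $g\in\Aut(A)$ permutes the blocks.
\end{lemma}

\begin{proof}
The blocks are the maximal subspaces contained in their union. So it
suffices to show that this union is the $g$-stable set
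$\{v\in A_1\mid vA=Av\}$. One inclusion follows from \eqref{eq3.0.1}.
For the other, let $vA=Av$, where $v=\sum c_ix_i$ has at least two
nonzero coefficients. Fix $j$ and write $x_jv=vw$ with $w\in A_1$. In
the domain $A/(x_j)$ we have $v\neq0$ and $vw=0$, so $w=cx_j$ for a
scalar $c$. Comparing coefficients in $x_jv=cvx_j$ gives
$\chi(e_j,e_i)=c$ whenever $c_i\neq0$. As $j$ was arbitrary, the
$x_i$ occurring in $v$ all have the same color.
\end{proof}

\begin{lemma}
\label{lem3.2}
Let $g\in\Aut(A)$. For a block $U$, let $\ell_U$ be the length of its
orbit under $g$, and put
$\epsilon_U=\prod_{i=0}^{\ell_U-1}\chi(g^iU,U)$. Then
$\epsilon_U=\pm1$ and
$$\frac{1}{\Tr_A(g,t)}=
\prod_U\det\bigl(1-\epsilon_U\,t^{\ell_U}g^{\ell_U}|_U\bigr),$$
where $U$ runs over representatives of the orbits.
\end{lemma}

\begin{proof}
Fix $U$, and write $\ell=\ell_U$ and $\epsilon=\epsilon_U$. Applying
$g$ to \eqref{eq3.0.1} shows that $\chi(gU',gU'')=\chi(U',U'')$ for
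all blocks $U',U''$. Hence $\chi(g^iU,U)=\chi(g^{-i}U,U)^{-1}$, and
the product over $i$ modulo $\ell$ gives $\epsilon=\epsilon^{-1}$.

As a graded space with an action of $g$, the algebra $A$ is the
tensor product of the subalgebras generated by the orbits. So it is
enough to find the trace on one of them,
$$\bigoplus_{d_1,\dots,d_\ell\geq0}
U^{d_1}(gU)^{d_2}\cdots(g^{\ell-1}U)^{d_\ell}.$$
Here $g$ permutes the summands by shifting the exponents cyclically,
so only those with $d_1=\dots=d_\ell=d$ contribute. Such a summand
has degree $\ell d$, and we identify it with $(U^d)^{\otimes\ell}$ by
$a_1\otimes\dots\otimes a_\ell\mapsto
a_1\,g(a_2)\cdots g^{\ell-1}(a_\ell)$.
Applying $g$ and moving the last factor to the front, we find that
$g$ acts by
$$a_1\otimes\dots\otimes a_\ell\longmapsto
\epsilon^{d^2}g^\ell(a_\ell)\otimes a_1\otimes\dots\otimes
a_{\ell-1}.$$
Among the tensors formed from a basis of $U^d$, only those of the
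form $b\otimes\dots\otimes b$ contribute to the trace. Since
$\epsilon^{d^2}=\epsilon^d$, the trace is
$\epsilon^d\tr(g^\ell|_{U^d})$. Now sum over $d$, using the identity
$\sum_d\tr(h|_{U^d})s^d=1/\det(1-sh|_U)$ for symmetric powers with
$h=g^\ell$ and $s=\epsilon t^\ell$.
\end{proof}

The two cases in part (b) below are the reflections and the mystic
reflections of \cite[Propositions 2.6 and 3.1]{KKZ2}.

\begin{proposition}
\label{prop3.3}
Let $1\neq g\in\Aut(A)$ have finite order.
\begin{enumerate}
\item[(a)] The series $1/\Tr_A(g,t)$ is a polynomial whose zeros are
roots of unity, and it vanishes at $t=1$ to order less than $n$.
\item[(b)] If $g$ is a quasi-reflection, then variables
$x_1,\dots,x_n$ can be chosen in the blocks so that one of the
following holds.
\begin{enumerate}
\item[(i)] $g(x_1)=\lambda x_1$ for a root of unity $\lambda$, and
$g(x_j)=x_j$ for $j>1$.
\item[(ii)] $g(x_1)=x_2$, $g(x_2)=-x_1$, and $g(x_j)=x_j$ for $j>2$.
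Moreover $x_2x_1=-x_1x_2$, and $x_1^2$ and $x_2^2$ have the same
color.
\end{enumerate}
\item[(c)] If $g$ is a quasi-reflection, then $A^g$ is
$\Gamma$-graded and $A$ is a free right $A^g$-module.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The first claim is immediate from Lemma \ref{lem3.2}. By the same
lemma, the order of vanishing at $t=1$ is $n-\sum_U\delta_U$, where
$$\delta_U=\ell_U\dim U-\dim\ker\bigl(g^{\ell_U}|_U-\epsilon_U\bigr)
\geq(\ell_U-1)\dim U\geq0.$$
If $\delta_U=0$, then $\ell_U=1$, so $\epsilon_U=1$ and $g$ is the
identity on $U$. Since $g\neq1$, some $\delta_U$ is positive.

(b) Now one orbit has $\delta_U=1$, and $g$ is the identity on all
blocks outside it. If $\ell_U=1$, then $g|_U$ has finite order and
fixes a hyperplane pointwise, which gives (i). Otherwise $\ell_U=2$,
$U=kx_1$ is a line, and $g^2(x_1)=\epsilon_Ux_1$. Put $x_2=g(x_1)$,
so that $x_2x_1=\epsilon_Ux_1x_2$. Each remaining variable $x_j$ is
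fixed by $g$, so $x_1$ and $x_2$ commute with it up to the same
scalar. If $\epsilon_U=1$, then $x_1$ and $x_2$ have the same color,
contrary to $gU\neq U$. Hence $\epsilon_U=-1$. Then $x_1^2$ and
$x_2^2$ commute with both $x_1$ and $x_2$, so they have the same
color.

(c) In case (i), let $m$ be the order of $\lambda$. Then $A^g$ is
spanned by the monomials in which $m$ divides the exponent of $x_1$,
and $1,x_1,\dots,x_1^{m-1}$ is a basis of $A$ over $A^g$.

In case (ii), write $x=x_1$ and $y=x_2$. Let $C$ be the subalgebra
generated by $x,y$, and $D$ the one generated by the other variables.
Multiplication identifies $A$ with $C\otimes D$ and $A^g$ with
$C^g\otimes D$. Since $g^2=-1$ on $C_1$, the ring $C^g$ lies in the
even part $k[x^2,y^2]\oplus xy\,k[x^2,y^2]$ of $C$. There $g$ fixes
$xy$ and interchanges $x^2$ and $y^2$. As $x^2y^2=-(xy)^2$, it follows
that $C^g$ is the commutative polynomial ring $k[x^2+y^2,\,xy]$. Both
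generators are $\Gamma$-homogeneous, so $A^g$ is $\Gamma$-graded.

The left ideal $CC^g_+$ contains $x^2+y^2$ and every $x^iy^j$ with
$i,j\geq1$, hence also $x^3$ and $y^3$. So $1,x,y,x^2$ generate $C$
as a right $C^g$-module. They form a basis, because
$(1+2t+t^2)/(1-t^2)^2=H_C(t)$. They are therefore also a basis of $A$
over $A^g$.
\end{proof}

\section{The proof of the Main Theorem}
\label{sec4}

\begin{lemma}
\label{lem4.1}
Let $R$ be a noetherian subalgebra of $A$ that is graded by both
degree and color. If $A$ is a free right $R$-module, then $R$ is a
skew polynomial ring on homogeneous generators.
\end{lemma}

\begin{proof}
Write $\Gamma$ as a finite direct sum of cyclic groups, and let
$\alpha_i$ denote the components of $\alpha\in\Gamma$. Define a
bicharacter $\sigma(\alpha,\beta)=\prod_{i<j}\chi(\alpha_i,\beta_j)$.
Since $\chi$ is trivial on each cyclic summand, we have
$\sigma(\alpha,\beta)/\sigma(\beta,\alpha)=\chi(\alpha,\beta)$. For
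$a,b\in A$ of colors $\alpha,\beta$, put
$$a*b=\sigma(\alpha,\beta)^{-1}ab.$$
This product is associative, and it is commutative by
\eqref{eq3.0.1}. It changes a product of $\Gamma$-homogeneous
elements only by a nonzero scalar. Hence $(A,*)$ is the commutative
polynomial ring on $x_1,\dots,x_n$, and $(R,*)$ is a subalgebra of it.

By (F1), the right $R$-module $A$ has a basis consisting of
monomials. For a monomial $b$, the maps $r\mapsto br$ and
$r\mapsto b*r$ differ only by a rescaling of the color components of
$R$. So the same monomials are a basis of $(A,*)$ over $(R,*)$, and
$(R,*)$ has finite global dimension by Lemma \ref{lem2.2}.

The finite-dimensional space $R_+/R_+^2$ is the same for both
products. Lift a basis of it to elements $f_1,\dots,f_s$ that are
homogeneous for degree and color. They generate $(R,*)$, and by (F3)
their $*$-monomials form a basis of $R$. Hence so do their ordered
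monomials for the original product. By \eqref{eq3.0.1},
$f_jf_i=p'_{ij}f_if_j$ for some $p'_{ij}\in k^\times$. Thus
$R=k_{p'_{ij}}[f_1,\dots,f_s]$.
\end{proof}

We state the next lemma so that it can be used again in Section
\ref{sec5}.

\begin{lemma}
\label{lem4.2}
Let $B$ be a noetherian connected graded algebra with
$H_B(t)=(1-t)^{-n}$, and let $G\subset\Aut(B)$ be finite. Suppose that
for every $1\neq g\in G$ the series $1/\Tr_B(g,t)$ is a polynomial
whose zeros are roots of unity, vanishing at $t=1$ to order less than
$n$. Let $N$ be the subgroup generated by the quasi-reflections in
$G$. If $B^N$ and $B^G$ have finite global dimension, then $N=G$.
\end{lemma}

\begin{proof}
By (F2), the $B^N$-module $k$ and the $B^G$-module $B^N$ have finite
resolutions by finitely generated graded free modules. Hence
$$P(t)=1/H_{B^N}(t)\qquad\text{and}\qquad
Q(t)=H_{B^N}(t)/H_{B^G}(t)$$
lie in $\mathbb{Z}[t]$. Since $H_{B^G}=1/(PQ)$, Molien's formula for
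$G$ shows that the zeros of $Q$ are roots of unity. Molien's formula
for $N$ shows that $P$ vanishes to order $n$ at $t=1$. Together the
two formulas give
$$\frac{|G|}{Q(t)}=|N|+P(t)\sum_{g\in G\setminus N}\Tr_B(g,t).$$
No element of $G\setminus N$ is the identity or a quasi-reflection,
so each trace in the sum has a pole of order at most $n-2$ at $t=1$.
The last term therefore vanishes there to order at least two. It
follows that $Q(1)=[G:N]$ and $Q'(1)=0$. But
$$\frac{Q'(1)}{Q(1)}=\sum_\zeta\frac{1}{1-\zeta},$$
where $\zeta$ runs over the complex zeros of $Q$ with multiplicity,
and each summand has real part $1/2$ because $|\zeta|=1$. So $Q$ has
no zeros, and $[G:N]=Q(1)=Q(0)=1$.
\end{proof}

\begin{theorem}
\label{thm4.3}
For a finite subgroup $G$ of $\Aut(A)$, conditions {\rm(a)},
{\rm(b)} and {\rm(c)} of Theorem \ref{thm0.1} are equivalent.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). The ring $A^G$ is the intersection of the rings
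$A^g$, where $g$ runs over the quasi-reflections in $G$. So it is
$\Gamma$-graded by Proposition \ref{prop3.3}(c). By the same
proposition and Lemma \ref{lem2.1}, $A$ is a free right $A^G$-module.
By (F2) and Lemma \ref{lem4.1}, $A^G$ is a skew polynomial ring. The
number of its variables is the order of the pole of $H_{A^G}(t)$ at
$t=1$, which is $n$ by Molien's formula and Proposition
\ref{prop3.3}(a).

(b)$\Rightarrow$(c). Every skew polynomial ring has finite global
dimension.

(c)$\Rightarrow$(a). Let $N$ be the subgroup generated by the
quasi-reflections in $G$. By the implications just proved, $A^N$ has
finite global dimension. Proposition \ref{prop3.3}(a) and Lemma
\ref{lem4.2} give $N=G$.
\end{proof}

\section{Quantum polynomial rings}
\label{sec5}

In this section $k$ is algebraically closed and $B$ is a {\it quantum
polynomial ring}, that is, a noetherian Artin-Schelter regular domain
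of global dimension $n$ with $H_B(t)=(1-t)^{-n}$. In place of
Proposition \ref{prop3.3} we quote two results about a single
automorphism $1\neq g\in\Aut(B)$ of finite order. Neither was used
above.

\begin{enumerate}
\item[(Q1)] The series $1/\Tr_B(g,t)$ is a polynomial whose zeros are
roots of unity, and it vanishes at $t=1$ to order less than $n$
\cite[Lemmas 1.6 and 1.7, Proposition 1.8]{KKZ1}.
\item[(Q2)] If $g$ is a quasi-reflection, then $B$ is a free right
$B^g$-module. This is the cyclic case of
\cite[Proposition 5.2(c)]{KKZ2}, which comes from
\cite[Sections 4 and 5]{KKZ1}.
\end{enumerate}

\begin{theorem}
\label{thm5.1}
A finite subgroup $G$ of $\Aut(B)$ is generated by quasi-reflections
if and only if $B^G$ has finite global dimension.
\end{theorem}

\begin{proof}
Let $N$ be the subgroup generated by the quasi-reflections in $G$. By
(Q2) and Lemmas \ref{lem2.1} and \ref{lem2.2}, $B^N$ has finite global
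dimension. This proves one implication. If $B^G$ has finite global
dimension, then $N=G$ by (Q1) and Lemma \ref{lem4.2}.
\end{proof}

The same criterion is conjectured in \cite[Section 1]{Ki} for all
Artin-Schelter regular algebras. By Section \ref{sec2}, a positive
answer to the following question would show that every finite group
generated by quasi-reflections of a noetherian such algebra has a
fixed subring of finite global dimension.

\begin{question}
\label{que5.2}
Let $g$ be a quasi-reflection of finite order of a noetherian
Artin-Schelter regular algebra $C$. Is $C$ a free right $C^g$-module?
\end{question}

\begin{thebibliography}{BBJM}

\bibitem[BB]{BB}
Y. Bazlov and A. Berenstein,
Mystic reflection groups,
SIGMA {\bf 10} (2014), Paper 040.

\bibitem[BBJM]{BBJM}
Y. Bazlov, A. Berenstein, E. Jones-Healey and A. McGaw,
Twists of rational Cherednik algebras,
arXiv:2205.11971.

\bibitem[Be]{Be}
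D.J. Benson,
Polynomial Invariants of Finite Groups,
London Math. Soc. Lecture Note Ser. {\bf 190},
Cambridge University Press, 1993.

\bibitem[BH]{BH}
W. Bruns and J. Herzog,
Cohen-Macaulay Rings, revised edition,
Cambridge University Press, 1998.

\bibitem[Ch]{Ch}
C. Chevalley,
Invariants of finite groups generated by reflections,
Amer. J. Math. {\bf 77} (1955), 778--782.

\bibitem[Ji]{Ji}
H. Jin,
Graded automorphisms of quantum affine spaces,
arXiv:2502.09946.

\bibitem[Ki]{Ki}
E. Kirkman,
Invariant theory of Artin-Schelter regular algebras: a survey,
arXiv:1506.06121.

\bibitem[KKZ1]{KKZ1}
E. Kirkman, J. Kuzmanovich and J.J. Zhang,
Rigidity of graded regular algebras,
Trans. Amer. Math. Soc. {\bf 360} (2008), 6331--6369.
Numbering as in arXiv:0706.0662.

\bibitem[KKZ2]{KKZ2}
E. Kirkman, J. Kuzmanovich and J.J. Zhang,
Shephard-Todd-Chevalley theorem for skew polynomial rings,
Algebr. Represent. Theory {\bf 13} (2010), 127--158.
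Numbering as in arXiv:0806.3210.

\bibitem[Mo]{Mo}
S. Montgomery,
Fixed Rings of Finite Automorphism Groups of Associative Rings,
Lecture Notes in Math. {\bf 818}, Springer, 1980.

\bibitem[Sc]{Sc}
M. Scheunert,
Generalized Lie algebras,
J. Math. Phys. {\bf 20} (1979), 712--720.

\bibitem[ShT]{ShT}
G.C. Shephard and J.A. Todd,
Finite unitary reflection groups,
Canadian J. Math. {\bf 6} (1954), 274--304.

\bibitem[Sm]{Sm}
L. Smith,
On the invariant theory of finite pseudo reflection groups,
Arch. Math. (Basel) {\bf 44} (1985), 225--228.

\end{thebibliography}
\end{document}
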